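# A short proof of the spectral theorem for homogeneous Hadamard manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ballmann, Mukherjee and Polymerakis proved that the Laplacian of a homogeneous Hadamard manifold has purely absolutely continuous spectrum $[h^2/4,\infty)$. We give a short proof from textbook facts. It uses no root decomposition, no theory of smooth operators, and no spectral theory of Riemannian submersions. The same argument proves their theorems on asymptotically harmonic manifolds, without their hypotheses of curvature pinching and bounded $\nabla R$.

## 1. Introduction

For a complete Riemannian manifold $M$, let $\Delta=-\operatorname{div}\nabla$ be the self-adjoint Laplacian on $L^2(M)$, which has $C_c^\infty(M)$ as a core. Write $\sigma(M)$ for its spectrum and $H_{\rm ac}$ for the closed subspace of functions with absolutely continuous spectral measure.

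A homogeneous Hadamard manifold of positive dimension is a simply connected solvable Lie group $S\ne\{e\}$ with a left-invariant metric of sectional curvature $K\le0$ [Wf, He, AW]. As in [BMP], this identification is part of the statement below. Let $\mathfrak s$ be the Lie algebra of left-invariant vector fields, and let $N$ be the connected subgroup with Lie algebra $\mathfrak n=[\mathfrak s,\mathfrak s]$. Let $H\in\mathfrak n^\perp$ be the mean curvature vector of $N$, that is, the trace of its second fundamental form. Put $h=|H|$.

**Theorem 1** ([BMP, Theorem 1.1]). *For every homogeneous Hadamard manifold $M=S$,*
$$H_{\rm ac}=L^2(M)\qquad\text{and}\qquad \sigma(M)=[h^2/4,\infty).$$

### Previous work

For Euclidean spaces and symmetric spaces of noncompact type, the theorem is classical harmonic analysis. Peyerimhoff and Samiou [PS] computed the Cheeger constant of simply connected solvable groups. Polymerakis [Po] computed the bottom of the spectrum of connected amenable Lie groups. Xavier [Xa] derived absolute continuity from suitable strictly convex functions. Parthasarathy and Sivashankar [PaS] have since applied his method to a class that includes the symmetric spaces of noncompact type, under an assumption on the horospheres in every direction.

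The only proof of Theorem 1 in full generality that I know is that of [BMP]. It combines a Rellich-type identity with three substantial inputs:

1. The structure theory of nonpositively curved solvable groups [AW, Wt], including a root decomposition and the existence of a positive chamber, supplies a suitable Busemann function.
2. Kato's theory of smooth operators, with Xavier's resolvent estimate, gives absolute continuity.
3. Polymerakis's theorem on submersions defined by amenable group actions [Po] identifies the spectrum.

### What is new

The proof below needs none of these inputs.

1. The main observation is that a single common eigenvector of $\operatorname{Ad}(S)$ replaces the structure theory. Such a vector exists by Lie's theorem, and the logarithm of the length of its Killing field is a convex homomorphism $S\to\mathbb R$. One positive direction of its Hessian is enough.
2. We apply the Rellich identity directly on spectral subspaces. The Cauchy–Schwarz inequality then gives a Lipschitz bound on spectral measures, with no resolvent estimates.
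3. We identify the spectrum by passing to right Haar measure and multiplying explicit test functions by characters.

Sections 2 and 3 contain the whole proof. Besides basic Lie theory and the spectral theorem, they use only the Jacobi equation and the splitting of a complete simply connected manifold along a parallel vector field. Section 4, which is not needed for Theorem 1, reuses two of the lemmas to strengthen Theorems 1.2 and 1.3 of [BMP].

Several ingredients are classical, although we prove them here. Convexity of the squared length of a Killing field appears in Bishop and O'Neill [BO]. The Rellich identity is the one used in [Xa, DG, BMP]. Bounding spectral projections by a positive commutator is an idea of Putnam and Kato [Pu, Ka]. Lemma 4 is a form of the amenability of solvable groups.

### Conventions

We write $\langle\cdot,\cdot\rangle$ for the metric, and $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm.

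Since $\mathfrak s$ is solvable, $\mathfrak n\neq\mathfrak s$. Any hyperplane $\mathfrak s'\supseteq\mathfrak n$ is an ideal, so for $T\notin\mathfrak s'$ we have
$$S=S'\rtimes\exp(\mathbb RT)\cong S'\rtimes\mathbb R, \tag{1}$$
with $S'$ simply connected and solvable. A compact subgroup of $S$ projects trivially to $\mathbb R$, so it lies in $S'$. By induction, $S$ has no nontrivial compact subgroup.

## 2. Absolute continuity

**Lemma 1.** *Either $S$ carries a nonzero parallel vector field, or there is a smooth homomorphism $b\colon S\to\mathbb R$ whose Hessian is positive semidefinite and nonzero.*

*Proof.* By Lie's theorem, there are a unit vector $z=z_1+iz_2\in\mathfrak s\otimes\mathbb C$ and a character $\chi\colon S\to\mathbb C^*$ with $\operatorname{Ad}_gz=\chi(g)z$. Let $Z_j$ be the right-invariant field with value $z_j$ at $e$. Since the metric is left-invariant,
$$|Z_1(g)|^2+|Z_2(g)|^2=|\operatorname{Ad}_{g^{-1}}z|^2=e^{b(g)},\qquad b:=-2\log|\chi|.$$
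The $Z_j$ are Killing fields, so they restrict to Jacobi fields along geodesics. As $K\le0$, every Jacobi field satisfies $(|J|^2)''\ge2|J'|^2$. Hence, for every tangent vector $w$,
$$e^b\bigl(\operatorname{Hess}b(w,w)+db(w)^2\bigr)=\operatorname{Hess}(e^b)(w,w)\ge2|\nabla_wZ_1|^2+2|\nabla_wZ_2|^2. \tag{2}$$
In particular, $\operatorname{Hess}b\ge0$ on $(\nabla b)^\perp$. Because $b$ is a homomorphism, $\nabla b$ is left-invariant and has constant length. Thus
$$\operatorname{Hess}b(\nabla b,\cdot)=\tfrac12d|\nabla b|^2=0,$$
and so $\operatorname{Hess}b\ge0$ on all vectors.

Suppose that $\operatorname{Hess}b=0$. If $b\neq0$, then $\nabla b$ is a nonzero parallel field. If $b=0$, then (2) shows that $Z_1$ and $Z_2$ are parallel, and they are not both zero. ∎

**Lemma 2.** *Let $X,Y$ be bounded smooth vector fields on a complete Riemannian manifold. Suppose that $\operatorname{div}X$ is constant and that*
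$$\langle Y,w\rangle^2\le\langle\nabla_wX,w\rangle\quad\text{for every tangent vector }w. \tag{3}$$
*Then every $f\in H_{\rm ac}^\perp$ satisfies $Yf=0$ in the sense of distributions.*

*Proof.* Since $\Delta$ commutes with complex conjugation, we may work with real functions. Put $c=\operatorname{div}X$ and $Pu=Xu+\frac c2u$. For $u\in C_c^\infty$, the product rule gives
$$uPu=\tfrac12\operatorname{div}(u^2X),\qquad
\langle\nabla u,\nabla Pu\rangle=\langle\nabla_{\nabla u}X,\nabla u\rangle+\tfrac12\operatorname{div}(|\nabla u|^2X).$$
Integrating and using (3), we obtain for every $\lambda\in\mathbb R$
$$\|Yu\|^2\le\bigl((\Delta-\lambda)u,Pu\bigr)\le C\,\|(\Delta-\lambda)u\|\,\bigl(\|\nabla u\|+\|u\|\bigr), \tag{4}$$
where $C$ depends only on $X$. Since $\|\nabla u\|^2=(\Delta u,u)$, all terms are continuous in the graph norm of $\Delta$. So (4) holds on the whole domain of $\Delta$.

Let $\varphi\in C_c^\infty$ and $\psi=-\operatorname{div}(\varphi Y)$. For an interval $I\subset[0,\Lambda]$, let $E_I$ be the spectral projection of $\Delta$, and put $u=E_I\psi$. For $\lambda\in I$ we have
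$$\|(\Delta-\lambda)u\|\le|I|\,\|u\|,\qquad \|\nabla u\|\le\sqrt\Lambda\,\|u\|.$$
With $C_\Lambda=C(\sqrt\Lambda+1)$, inequality (4) therefore gives
$$\|u\|^2=(u,\psi)=(Yu,\varphi)\le\sqrt{C_\Lambda|I|}\;\|u\|\,\|\varphi\|.$$
Thus $\|E_I\psi\|^2\le C_\Lambda\|\varphi\|^2\,|I|$, and the spectral measure of $\psi$ is absolutely continuous. If $f\perp H_{\rm ac}$, it follows that $(f,\operatorname{div}(\varphi Y))=0$ for all $\varphi\in C_c^\infty$. This says that $Yf=0$. ∎

**Proof that $H_{\rm ac}=L^2(M)$.** Suppose first that $M$ has a nonzero parallel field, so that $M=\mathbb R\times M'$. The spectral measure of a product $u_1\otimes u_2$ is the convolution of the spectral measures of $u_1$ and $u_2$. The first of these is absolutely continuous by the Fourier transform, hence so is the convolution. Such products span a dense subspace, which proves the claim in this case.

Otherwise, take $b$ from Lemma 1. The field $X=\nabla b$ is left-invariant, so it has constant length and constant divergence. The symmetric tensor $\nabla X$ is left-invariant, positive semidefinite and nonzero. Let $Y\in\mathfrak s$ be an eigenvector with eigenvalue $a>0$, scaled so that $|Y|^2=a$. Then (3) holds. Replacing $Y$ by $-Y$ if necessary, assume that the constant $\operatorname{div}Y$ is nonnegative.

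Let $f\perp H_{\rm ac}$. By Lemma 2, $f$ is invariant under the flow $g\mapsto g\exp tY$ of $Y$. So for every compact $D\subset S$ and every $t\ge0$,
$$\int_D|f|^2=e^{-t\operatorname{div}Y}\int_{D\exp tY}|f|^2\le\int_{D\exp tY}|f|^2.$$
As $S$ has no nontrivial compact subgroup, there are $t_k\ge0$ such that $\exp t_kY$ eventually leaves every compact set. Along this sequence the right side tends to $0$, because $f\in L^2$. Hence $f=0$. ∎

## 3. The spectrum as a set

This section uses no curvature assumption.

**Lemma 3.** *Let $\beta$ be a smooth function on a complete manifold $M$, with $|\nabla\beta|=1$ and with $\operatorname{div}\nabla\beta=h$ constant. Put $d\mu=e^{-h\beta}d\mathrm{vol}$. If*
$$\inf_{0\ne\phi\in C_c^\infty(M)}\frac{\|\nabla\phi\|_\mu}{\|\phi\|_\mu}=0, \tag{5}$$
*then $\sigma(M)=[h^2/4,\infty)$.*

*Proof.* Multiplication by $\rho=e^{-h\beta/2}$ is a unitary map $L^2(\mu)\to L^2(M)$ that preserves $C_c^\infty$. We have $\nabla\rho=-\frac h2\rho\nabla\beta$ and $\Delta\rho=\frac{h^2}4\rho$. Therefore
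$$\rho^{-1}\Delta(\rho\phi)=L\phi+\tfrac{h^2}4\phi,\qquad L\phi:=\Delta\phi+h\langle\nabla\beta,\nabla\phi\rangle.$$
So $L$ is self-adjoint on $L^2(\mu)$ with core $C_c^\infty$, and we must show that its spectrum is $[0,\infty)$.

Integration by parts gives $(L\phi,\phi)_\mu=\|\nabla\phi\|_\mu^2$. By (5), the bottom of the spectrum of $L$ is $0$. Hence there are unit vectors $\phi_k\in C_c^\infty$ with $\|L\phi_k\|_\mu\to0$, and then also $\|\nabla\phi_k\|_\mu\to0$. Since $L\beta=0$ and $|\nabla\beta|=1$, for every $s\in\mathbb R$ we get
$$(L-s^2)(e^{is\beta}\phi_k)=e^{is\beta}\bigl(L\phi_k-2is\langle\nabla\beta,\nabla\phi_k\rangle\bigr)\longrightarrow0\quad\text{in }L^2(\mu).$$
Thus $s^2$ lies in the spectrum of $L$. ∎

**Lemma 4.** *Let $\mu$ be a right Haar measure on a simply connected solvable Lie group $S$. There are $\phi_k\in C_c^\infty(S)$ with $\|\phi_k\|_\mu=1$ such that $\|V\phi_k\|_\mu\to0$ for every $V\in\mathfrak s$.*

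*Proof.* We use induction on the dimension, starting from the trivial group. By (1), write the elements of $S$ as $x\exp tT$ with $x\in S'$. In these coordinates:

- $d\mu=d\mu'(x)\,dt$, where $\mu'$ is a right Haar measure on $S'$;
- $T$ acts as $\partial_t$;
- $V\in\mathfrak s'$ acts in the variable $x$ as the field $V_t=e^{t\operatorname{ad}T}V\in\mathfrak s'$.

Let $(\psi_k)$ be the sequence for $S'$. Given $\varepsilon>0$, fix $\eta\in C_c^\infty(\mathbb R)$ with $\|\eta\|=1$ and $\|\eta'\|<\varepsilon$. The unit vector $\phi=\psi_k(x)\eta(t)$ satisfies $\|T\phi\|_\mu<\varepsilon$ and
$$\|V\phi\|_\mu\le\max_{t\in\operatorname{supp}\eta}\|V_t\psi_k\|_{\mu'}\qquad(V\in\mathfrak s').$$
The right side tends to $0$ as $k\to\infty$, since these $V_t$ form a bounded subset of the finite-dimensional space $\mathfrak s'$. So for large $k$ we have $\|V\phi\|_\mu<\varepsilon$ for all $V$ in a fixed basis of $\mathfrak s'$, as well as for $V=T$. Letting $\varepsilon\to0$ gives the required sequence. ∎

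**Proof that $\sigma(M)=[h^2/4,\infty)$.** Let $(e_i)$ be an orthonormal basis of $\mathfrak s$ extending one of $\mathfrak n$. For $V\in\mathfrak s$ we claim that
$$\operatorname{div}V=-\operatorname{tr}\operatorname{ad}V=-\langle H,V\rangle. \tag{6}$$
The first equality follows by summing $\langle\nabla_{e_i}V,e_i\rangle=\langle[e_i,V],e_i\rangle$ over $i$. Only the $e_i\in\mathfrak n$ contribute. For $V\perp\mathfrak n$, the sum is therefore $-\sum_{e_i\in\mathfrak n}\langle V,\nabla_{e_i}e_i\rangle=-\langle H,V\rangle$. For $V\in\mathfrak n$, both $\operatorname{tr}\operatorname{ad}V$ and $\langle H,V\rangle$ vanish. This proves (6).

Choose a unit vector $B\in\mathfrak n^\perp$ with $H=-hB$. If $h=0$, any unit vector in $\mathfrak n^\perp\ne0$ will do. The linear form $\langle B,\cdot\rangle$ vanishes on commutators, so it integrates to a homomorphism $\beta\colon S\to\mathbb R$ with $\nabla\beta=B$. Now (6) reads $\operatorname{div}V=h\,V\beta$. Consequently
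$$\operatorname{div}\nabla\beta=h,\qquad \operatorname{div}(e^{-h\beta}V)=0\quad\text{for all }V\in\mathfrak s.$$
The flows of left-invariant fields are right translations, so the second identity says that $\mu=e^{-h\beta}\mathrm{vol}$ is a right Haar measure. Since $|\nabla\phi|^2=\sum_i|e_i\phi|^2$, Lemma 4 gives (5), and Lemma 3 applies. This completes the proof of Theorem 1. ∎

## 4. Asymptotically harmonic manifolds and their quotients

**Theorem 2.** *Let $M$ be a Hadamard manifold of dimension at least $2$ with $K<0$. Suppose that all horospheres centered at some point $\xi\in M_\infty$ have the same constant mean curvature $h$, and let $b$ be a Busemann function at $\xi$. Let $\Gamma$ be a discrete torsion-free group of isometries fixing $\xi$, and put $Q=\Gamma\backslash M$.*

*Then the spectrum of $Q$ is purely absolutely continuous and is contained in $[h^2/4,\infty)$. If $\Gamma$ preserves $b$, in particular if $Q=M$, then $\sigma(Q)=[h^2/4,\infty)$.*

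This contains [BMP, Theorems 1.2 and 1.3]. When the level sets of $b$ in $Q$ have infinite volume, the equality is proved there under the further assumptions that the curvature is negatively pinched and that the covariant derivative of the curvature tensor is bounded. Castillon and Sambusetti [CS, Theorem 3.4] had proved the equality for Hadamard manifolds that are asymptotically harmonic about every point at infinity.

*Proof.* **Geometry.** The function $b$ is $C^2$ and convex, with $|\nabla b|=1$ [HI]. It is smooth by elliptic regularity, because $\operatorname{div}\nabla b=h$. The field $X=\nabla b$ satisfies $\nabla_XX=0$. Its flow $F_t$ identifies $M$ with $\widetilde\Sigma\times\mathbb R$, where $\widetilde\Sigma=b^{-1}(0)$ is connected. In these coordinates $b=t$, the metric is $g_t+dt^2$, and the volume element is $e^{ht}dy\,dt$.

For $0\ne w\in T\widetilde\Sigma$, the function $q(t)=g_t(w,w)$ is the squared length of the nowhere vanishing normal Jacobi field $J=dF_t(w)$. Hence $q''>0$. Also $q'=2\operatorname{Hess}b(J,J)\ge0$ on all of $\mathbb R$, so in fact $q'>0$. Thus $\operatorname{Hess}b$ is positive definite on $X^\perp$, and $h>0$. Moreover $q(t)\ge q(0)+tq'(0)$, so over each compact subset of $\widetilde\Sigma$ there is a $\kappa>0$ with
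$$g_t\ge(1+\kappa t)\,g_0\qquad(t\ge0). \tag{7}$$

Each $\gamma\in\Gamma$ satisfies $b\circ\gamma=b+\ell(\gamma)$ for a constant $\ell(\gamma)$. So $X$ and $F_t$ descend to $Q$. If $\ell\equiv0$, then $Q=\Sigma\times\mathbb R$ with $\Sigma=\Gamma\backslash\widetilde\Sigma$, and (7) holds over compact subsets of $\Sigma$.

**The spectrum.** For real $u\in C_c^\infty(Q)$ we have
$$h\|u\|^2=-2(u,Xu)\le2\|u\|\,\|\nabla u\|,$$
which gives $\sigma(Q)\subseteq[h^2/4,\infty)$.

If $\ell\equiv0$, we apply Lemma 3 with $\beta=b$, so that $d\mu=dy\,dt$. Take $\psi\in C_c^\infty(\Sigma)$ and $\eta\in C_c^\infty(0,\infty)$ of unit $L^2$ norm, and put $\phi=\psi(y)\eta(t-r)$ for $r>0$. Then $\|\phi\|_\mu=1$, and (7) gives
$$\|\nabla\phi\|_\mu^2\le\|\eta'\|^2+(1+\kappa r)^{-1}\|d\psi\|^2_{L^2(\Sigma,g_0)}.$$
Taking $\|\eta'\|$ small and $r$ large proves (5), and hence the equality.

**Absolute continuity.** Let $f\in L^2(Q)$ be orthogonal to $H_{\rm ac}$. If $Y\perp X$ is a smooth field with compact support, then a small positive multiple of $Y$ satisfies (3). So $Yf=0$ by Lemma 2. The lift of $f$ to $M$ is therefore a function of $t$ alone. There are three cases.

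- If some $\ell(\gamma)\ne0$, this function has period $\ell(\gamma)$, so $f\circ F_{\ell(\gamma)}=f$. As $F_{\ell(\gamma)}$ multiplies volume by $e^{h\ell(\gamma)}\ne1$, we get $f=0$.
- If $\ell\equiv0$ and $\Sigma$ has infinite volume, square-integrability gives $f=0$.
- If $\ell\equiv0$ and $\Sigma$ has finite volume, then $f$ lies in the range of the isometry
$$W\colon L^2(\mathbb R)\to L^2(Q),\qquad Wv=\operatorname{vol}(\Sigma)^{-1/2}e^{-ht/2}v(t).$$
For $v\in H^2(\mathbb R)$ we have $\Delta Wv=W(-v''+\frac{h^2}4v)$ as distributions, and hence in the operator sense by essential self-adjointness. So $W$ intertwines the resolvents of the two operators and preserves spectral measures. By the Fourier transform, its range lies in $H_{\rm ac}$. Again $f=0$. ∎
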